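\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\amin{\alpha_{\mathrm{min}}^{(k)}}
\def\ac{\alpha_{\mathrm{c}}}
\def\lc{\lambda_{\mathrm{c}}}
\def\qk{\mathfrak{q}^{(k)}}
\def\Qk{\mathfrak{Q}^{(k)}}
\def\ed{\,\mathrm{d}}

\title[The minimum for higher order anharmonic oscillators]%
{A short proof of uniqueness and non-degeneracy\\
of the minimum for higher order\\ anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Helffer and Persson that, for odd $k$,
the ground state energy of
\begin{equation*}
-\frac{d^2}{dt^2}+\Bigl(\frac{t^{k+1}}{k+1}-\alpha\Bigr)^2
\end{equation*}
in $L^2(\R)$ has a unique and non-degenerate minimum in $\alpha$. A pointwise
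inequality for the ground state and a completion of the square show that every
critical point is a strict global minimum. The proof uses no higher
eigenvalues and no numerical estimates, and it is the same for all odd
$k\geq1$. It also gives the theorem of Fournais and Persson Sundqvist for even
$k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definition of $\Qk(\alpha)$ and main result}
Let $k\geq1$ be an integer and let $\alpha\in\R$. We consider the self-adjoint
operator
\begin{equation*}
\Qk(\alpha)=-\frac{d^2}{dt^2}+W_\alpha(t)^2,\qquad
W_\alpha(t)=\frac{t^{k+1}}{k+1}-\alpha,
\end{equation*}
defined in $L^2(\R)$ by the quadratic form
\begin{equation*}
\qk(\alpha)[f]=\|f'\|^2+\|W_\alpha f\|^2,\qquad
f\in H^1(\R),\quad t^{k+1}f\in L^2(\R).
\end{equation*}
Its lowest eigenvalue is written $\lambda(\alpha)$. Our aim is a simple proof
of the following result, which contains Theorem~1.1 of Helffer and
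Persson~\cite{hepe}.

\begin{thm}\label{thm:main}
Let $k\geq1$ be odd. Then $\lambda$ attains its infimum over $\R$ at exactly
one point $\amin$, and it has no other critical point. Furthermore,
\begin{equation*}
\amin>0\qquad\text{and}\qquad\lambda''\bigl(\amin\bigr)>0.
\end{equation*}
\end{thm}

With little extra work we obtain two further statements. Together they contain
the other two theorems of~\cite{hepe} and the main theorem of~\cite{fope}.

\begin{thm}\label{thm:even}
Let $k\geq2$ be even. Then $\alpha=0$ is the only critical point of $\lambda$.
It is the global minimum, and $\lambda''(0)>0$.
\end{thm}

\begin{thm}\label{thm:largek}
As $k\to\infty$ through the odd integers, $\amin\to0$.
\end{thm}

\subsection{Historical context}
The case $k=1$ comes from Montgomery's study~\cite{mo} of magnetic fields that
vanish along a curve. For this case, Pan and Kwek~\cite{pakw} gave an argument
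for uniqueness, and Helffer~\cite{helf} gave a complete proof that includes
non-degeneracy. Helffer and Persson~\cite{hepe} extended the result to odd
$k\geq3$ and to large even $k$, and Fournais and Persson
Sundqvist~\cite{fope} settled all even $k$. Helffer and
L\'eautaud~\cite{hele} returned to $k=1$, proved uniqueness of the critical
point, and studied the excited states.

The proofs for the ground state in~\cite{helf,hepe,fope,hele} follow a common
plan. The reduced resolvent in the formula for $\lambda''$ is estimated by a
spectral gap. For odd $k$, this shows that a critical point is a
non-degenerate local minimum provided that the third eigenvalue exceeds
$\frac{k+6}{k+2}$ times the first. Most of the work then goes into locating
the critical points, bounding the two eigenvalues by means of trial states and
comparison operators, and comparing the resulting constants. The lower bound
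in~\cite{hepe} is for $k\geq3$, so that $k=1$ needs its own estimates.

We replace the gap criterion and all these estimates by one inequality. At a
critical point $\alpha$, the ground state $u$ satisfies
\begin{equation}\label{eq:intro}
\Bigl|2\int_t^\infty W_\alpha(r)u(r)^2\ed r\Bigr|<u(t)^2,\qquad t\in\R.
\end{equation}
This is proved by looking at the signs of two derivatives. Uniqueness and
non-degeneracy then follow together by completing a square.

We have not found~\eqref{eq:intro}, or this use of it, in the literature, but
the tools are classical. The completion of the square is Jacobi's
factorization, also known as the method of positive supersolutions. The
function we insert in it is the first order approximation of logarithmic
perturbation theory, see~\cite{ahau}. The identity~\eqref{eq:y} below expresses
the familiar factorization
$\Qk(\alpha)-t^k=(-\frac{d}{dt}+W_\alpha)(\frac{d}{dt}+W_\alpha)$; the related
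commutator estimate is used in~\cite{fope} to bound the second eigenvalue.
Lemma~\ref{lem:crit}, as well as the virial identity and the trial function of
Section~\ref{sec:largek}, can be found in~\cite{hepe}. We include their short
proofs.

Section~\ref{sec:aux} shows that a minimum exists and records the equation for
a critical point. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Sections~\ref{sec:even} and~\ref{sec:largek}, which are not needed for it,
contain the proofs of Theorems~\ref{thm:even} and~\ref{thm:largek}.

\section{Auxiliary results}\label{sec:aux}

We use only the following general facts, see~\cite[Chapters~2 and~3]{besh}
and~\cite[Section~VII.4]{kato}. The space $C_0^\infty(\R)$ is a core for
$\qk(\alpha)$. The eigenvalue $\lambda(\alpha)>0$ is simple, and it has a
strictly positive, $L^2$ normalized eigenfunction $u_\alpha$ in the Schwartz
class. Both $\lambda(\alpha)$ and $u_\alpha\in L^2(\R)$ depend smoothly on
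$\alpha$. For odd $k$ the potential is even, and hence so is $u_\alpha$.

\begin{lemma}\label{lem:exist}
For every $k\geq1$ we have $\lim_{|\alpha|\to\infty}\lambda(\alpha)=\infty$. In
particular, $\lambda$ attains its infimum.
\end{lemma}

\begin{proof}
Let $0<M<|\alpha|$. The set $\{|W_\alpha|\leq M\}$ consists of at most two
intervals, on which $|W_\alpha'|=|t|^k\geq((k+1)(|\alpha|-M))^{k/(k+1)}$. Also,
$\sup u_\alpha^2\leq\|u_\alpha\|\,\|u_\alpha'\|\leq\sqrt{\lambda(\alpha)}$.
Integrating $u_\alpha^2$ over this set and over its complement gives
\begin{equation}\label{eq:mass}
1\leq\frac{4M\sqrt{\lambda(\alpha)}}{\bigl((k+1)(|\alpha|-M)\bigr)^{k/(k+1)}}
+\frac{\|W_\alpha u_\alpha\|^2}{M^2}.
\end{equation}
Suppose that $\lambda(\alpha)\leq C$ along a sequence with
$|\alpha|\to\infty$. Since $\|W_\alpha u_\alpha\|^2\leq\lambda(\alpha)$, the
choice $M^2=2C$ gives $1\leq1/2$ in the limit, a contradiction.
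\end{proof}

\begin{lemma}\label{lem:crit}
Every critical point $\ac$ of $\lambda$ satisfies
\begin{equation}\label{eq:crit}
\int_\R W_{\ac}u_{\ac}^2\ed t=0.
\end{equation}
If $k$ is odd, then $\ac>0$.
\end{lemma}

\begin{proof}
By the variational principle,
\begin{equation*}
\lambda(\ac+s)\leq\qk(\ac+s)[u_{\ac}]
=\lambda(\ac)-2s\int_\R W_{\ac}u_{\ac}^2\ed t+s^2,\qquad s\in\R.
\end{equation*}
Equality holds at $s=0$, so the two sides have the same derivative there. This
is~\eqref{eq:crit}. If $k$ is odd and $\ac\leq0$, then $W_{\ac}(t)>0$ for
$t\neq0$, which contradicts~\eqref{eq:crit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a critical point $\ac$ of $\lambda$. We write $W=W_{\ac}$, $u=u_{\ac}$ and
$\lc=\lambda(\ac)$, so that $u''=(W^2-\lc)u$, and we put
\begin{equation*}
G(t)=2\int_t^\infty W(r)u(r)^2\ed r,\qquad h=\frac{G}{u^2}.
\end{equation*}

\subsection{Upper bound on $|h|$}

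\begin{lemma}\label{lem:upper}
If $k$ is odd, then $|h(t)|<1$ for all $t\in\R$.
\end{lemma}

\begin{proof}
The function $Wu^2$ is even and has integral zero. Hence $G$ is odd, and it
suffices to prove that $0\leq G<u^2$ on $[0,\infty)$. On this half-line $W$ is
increasing, and
\begin{equation*}
G(t)=2\int_t^\infty Wu^2\ed r=-2\int_0^t Wu^2\ed r.
\end{equation*}
The first expression shows that $G(t)\geq0$ when $W(t)\geq0$, and the second
shows it when $W(t)\leq0$.

For the other inequality, set $\Phi(t)=\int_0^tW\ed r$ and
$y=e^{-\Phi}(u'+Wu)$. Then
\begin{gather}
y'=e^{-\Phi}\bigl(u''+W'u-W^2u\bigr)=(t^k-\lc)\,e^{-\Phi}u,\label{eq:y}\\
(u^2-G)'=2uu'+2Wu^2=2e^{\Phi}u\,y.\label{eq:D}
\end{gather}
By~\eqref{eq:y}, the function $y$ decreases on $[0,\lc^{1/k}]$, starting from
$y(0)=-\ac u(0)<0$. After that it increases strictly to its limit at
$+\infty$. This limit is $0$, because $\Phi\to+\infty$ and $u$ is a Schwartz
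function. Thus $y<0$ on $[0,\infty)$. By~\eqref{eq:D}, $u^2-G$ is strictly
decreasing there. It tends to $0$ at $+\infty$, so it is positive.
\end{proof}

\subsection{Lower bound on $\lambda(\alpha)$}

\begin{lemma}\label{lem:lower}
Let $k\geq1$, and suppose that $h$ is bounded. Then, for all $s\in\R$,
\begin{equation}\label{eq:lower}
\lambda(\ac+s)\geq\lambda(\ac)+s^2\int_\R(1-h^2)\,u_{\ac+s}^2\ed t.
\end{equation}
\end{lemma}

\begin{proof}
Consider the smooth function $b=u'/u+sh$. The eigenvalue equation and the
definition of $h$ give
\begin{equation*}
\Bigl(\frac{u'}{u}\Bigr)'+\Bigl(\frac{u'}{u}\Bigr)^2=W^2-\lc,\qquad
h'+2\frac{u'}{u}h=-2W,
\end{equation*}
and therefore
\begin{equation*}
b'+b^2=W^2-\lc-2sW+s^2h^2=(W-s)^2-\lc-s^2(1-h^2).
\end{equation*}
Note that $W-s=W_{\ac+s}$. For $f\in C_0^\infty(\R)$, an integration by parts
now yields
\begin{equation*}
\qk(\ac+s)[f]-\int_\R\bigl(\lc+s^2(1-h^2)\bigr)|f|^2\ed t
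=\int_\R|f'-bf|^2\ed t\geq0.
\end{equation*}
Since $h$ is bounded, the left-hand side is continuous in the form norm, so it
is non-negative on the whole form domain. Take $f=u_{\ac+s}$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}\label{sec:end}
A critical point exists by Lemma~\ref{lem:exist}, and any critical point $\ac$
is positive by Lemma~\ref{lem:crit}. Lemmas~\ref{lem:upper}
and~\ref{lem:lower} show that $\lambda(\ac+s)>\lambda(\ac)$ for all $s\neq0$.
So every critical point is a strict global minimum, and there can be only one.
Finally, subtract $\lambda(\ac)$ in~\eqref{eq:lower}, divide by $s^2$ and let
$s\to0$. Since $\lambda'(\ac)=0$ and $u_{\ac+s}\to u$ in $L^2(\R)$, we obtain
\begin{equation*}
\lambda''(\ac)\geq2\int_\R(1-h^2)\,u^2\ed t>0.
\end{equation*}
The theorem is proved.\qed

\begin{remark}
The harmonic oscillator, $k=0$, is the case of equality. There $u'+Wu=0$ and
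$h=1$ identically, and $\lambda$ is constant. This is the reason for comparing
$G$ with $u^2$.
\end{remark}

\section{The case of even $k$}\label{sec:even}

Only the discussion of signs in Lemma~\ref{lem:upper} has to be changed.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\ac$ be any critical point, and define $G$, $h$, $\Phi$ and $y$ as in
Section~\ref{sec:main}. By~\eqref{eq:crit},
\begin{equation*}
G(t)=2\int_t^\infty Wu^2\ed r=-2\int_{-\infty}^tWu^2\ed r.
\end{equation*}
Now $W$ is increasing on all of $\R$, so $G\geq0$ on $\R$ as before.

The identities~\eqref{eq:y} and~\eqref{eq:D} still hold. Since
$\Phi\to+\infty$ at both ends of the line, $y$ tends to $0$ at both ends. Put
$\tau=\lc^{1/k}$. By~\eqref{eq:y}, $y$ is strictly increasing on
$(-\infty,-\tau]$ and on $[\tau,\infty)$, so it is positive on the first of
these intervals and negative on the second. In between it is strictly
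decreasing. Hence $y$ changes sign exactly once, from positive to negative.
By~\eqref{eq:D}, $u^2-G$ first increases strictly and then decreases strictly.
It tends to $0$ at $\pm\infty$, so it is positive.

We have shown that $0\leq h<1$. As in Section~\ref{sec:end},
Lemma~\ref{lem:lower} implies that $\ac$ is a strict and non-degenerate global
minimum, and thus the only critical point. The reflection $t\mapsto-t$ shows
that $\lambda$ is even, so $0$ is a critical point, and $\ac=0$.
\end{proof}

\section{The case of large $k$}\label{sec:largek}

Here we combine~\eqref{eq:mass} with the virial identity.

\begin{proof}[Proof of Theorem~\ref{thm:largek}]
We keep the notation of Section~\ref{sec:main}, with $\ac=\amin$. Testing
$\qk(0)$ with $\cos(\pi t/2)$ on $[-1,1]$, extended by zero, gives
$\lc\leq\lambda(0)\leq\pi^2/4+1<4$. For $\rho>0$, the function
$f_\rho(t)=\rho^{-1/2}u(t/\rho)$ is normalized, and
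\begin{equation*}
\lc\leq\lambda(\rho^{k+1}\ac)\leq\qk(\rho^{k+1}\ac)[f_\rho]
=\rho^{-2}\|u'\|^2+\rho^{2k+2}\|Wu\|^2,
\end{equation*}
with equality at $\rho=1$. Differentiating there gives
$\|u'\|^2=(k+1)\|Wu\|^2$, that is, $\|Wu\|^2=\lc/(k+2)$.

Fix $M>0$. If $\amin\geq2M$, then~\eqref{eq:mass} implies
\begin{equation*}
1\leq\frac{8M}{\bigl((k+1)M\bigr)^{k/(k+1)}}+\frac{4}{(k+2)M^2}.
\end{equation*}
The right-hand side tends to $0$ as $k\to\infty$. Hence $0<\amin<2M$ for all
sufficiently large odd $k$.
\end{proof}

\end{document}
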